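\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ma}{\mathcal M_{\bf a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Optimal regularity for the min-max operator]{Optimal regularity for the min-max operator \\ and other non-uniformly elliptic Isaacs operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that viscosity solutions of $\lambda_1(D^2u)+\lambda_n(D^2u)=f$, where $\lambda_1$ and $\lambda_n$ are the extreme eigenvalues and $f$ is H\"older continuous, are locally of class $C^{1,1}$ in every dimension. For $n\ge3$ this is optimal, already when $f=0$. The best regularity previously known was Lipschitz continuity. For all positive combinations of upper and lower partial traces in which both kinds occur, we obtain $C^{1,1}$ estimates when $f\in C^{1,1}$, sharp $C^{1,\alpha}$ estimates in terms of the $L^p$ norm of $f$, H\"older continuity of the gradient up to the boundary, and a Liouville theorem under subquadratic growth. An example in dimension five shows that some restriction on the weights is needed for the interior estimates.
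\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

This paper is about the differentiability of viscosity solutions of
\begin{equation}\label{eq}
\Ma(D^2u)=f,\qquad \Ma(X):=\sum_{i=1}^na_i\lambda_i(X).
\end{equation}
Here $n\ge2$, $\lambda_1(X)\le\dots\le\lambda_n(X)$ are the eigenvalues of a matrix $X$ in the space $\mathcal S^n$ of real symmetric $n\times n$ matrices, and the weights $a_i$ are non-negative. We write
\[
a^*=\min(a_1,a_n),\qquad |{\bf a}|=a_1+\dots+a_n,\qquad V({\bf a})=\sum_{i=1}^{n-1}|a_{i+1}-a_i|.
\]
Ferrari and Vitolo \cite{FV} introduced the class $\mathcal A$ of the operators $\Ma$ with $a^*>0$. Its model is the min-max operator
\[
\mathcal M(X)=\lambda_1(X)+\lambda_n(X),
\]
which for $n\ge3$ is not uniformly elliptic, not convex and not concave. They proved the ABP and Harnack inequalities in $\mathcal A$, and deduced interior and global H\"older estimates. Very recently Caneti and Ferrari \cite{CF} proved that solutions are locally Lipschitz continuous. We show that for $\mathcal M$, and for a large part of $\mathcal A$, solutions have one more bounded derivative.

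A constant is called universal if it depends only on $n$, a positive lower bound for $a^*$ and an upper bound for $|{\bf a}|$. Our first result applies in particular to $\mathcal M$, and to $a_1\lambda_1+a_n\lambda_n$ for all $a_1,a_n>0$.

\begin{thm}\label{schauder} {\rm($C^{1,1}$ estimate, H\"older data)}
Let $\Ma\in\mathcal A$ be such that
\begin{equation}\label{monotone}
a_1\ge a_2\ge\dots\ge a_{n-1}\qquad\text{or}\qquad a_2\le a_3\le\dots\le a_n.
\end{equation}
Let $u\in C(\overline B_1)$ be a viscosity solution of \eqref{eq} in $B_1$, with $f\in C^\alpha(\overline B_1)$ and $\alpha\in(0,1)$. Then $u\in C^{1,1}_{\rm loc}(B_1)$ and
\[
\|u\|_{C^{1,1}(\overline B_{1/2})}\le C\left(\|u\|_{L^\infty(B_1)}+\|f\|_{C^\alpha(\overline B_1)}\right),
\]
where $C$ depends only on $\alpha$ and on universal constants.
\end{thm}

For smoother data we can treat the larger class
\begin{equation}\label{T}
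\mathcal T=\{\Ma\in\mathcal A:\ V({\bf a})\le a_1+a_n\}.
\end{equation}
It contains every operator of $\mathcal A$ whose weights first decrease and then increase, and in particular those satisfying \eqref{monotone}. It also contains all the sums $\mathcal P^-_k+\mathcal P^+_l$, where
\[
\mathcal P_k^-(X)=\lambda_1(X)+\dots+\lambda_k(X),\qquad \mathcal P_l^+(X)=\lambda_{n-l+1}(X)+\dots+\lambda_n(X)
\]
are the partial trace operators.

\begin{thm}\label{C11} {\rm($C^{1,1}$ estimate in $\mathcal T$)}
Let $\Ma\in\mathcal T$, and let $u\in C(\overline B_1)$ be a viscosity solution of \eqref{eq} in $B_1$, with $f\in C^{1,1}(\overline B_1)$. Then $u\in C^{1,1}_{\rm loc}(B_1)$ and, with a universal constant $C$,
\[
\|u\|_{C^{1,1}(\overline B_{1/2})}\le C\left(\|u\|_{L^\infty(B_1)}+\|f\|_{C^{1,1}(\overline B_1)}\right).
\]
\end{thm}

The conclusion of these theorems cannot be improved: as soon as one weight vanishes, the homogeneous equation has solutions which are not $C^2$. If $a^*=0$, it has solutions which are not $C^1$. Moreover $\mathcal T$ cannot be replaced by $\mathcal A$. Indeed, for every $\alpha>0$ there is an operator of $\mathcal A$ in dimension five for which the homogeneous equation has a solution that is not $C^{1,\alpha}$. These examples are in Section \ref{examples}.

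The next result concerns rough data. It also allows the inequality in \eqref{T} to fail by a small amount.

\begin{thm}\label{C1a} {\rm(interior $C^{1,\alpha}$ estimates)}
Let $n<p\le\infty$ and $\alpha\in(0,1)$, with $\alpha\le1-n/p$. There are positive constants $\delta$ and $C$, depending only on $\alpha$ and on universal constants, with the following property. Suppose $\Ma\in\mathcal A$ and $V({\bf a})\le a_1+a_n+\delta$. If $u\in C(\overline B_1)$ is a viscosity solution of \eqref{eq} in $B_1$, with $f$ continuous and bounded, then
\[
\|u\|_{C^{1,\alpha}(\overline B_{1/2})}\le C\left(\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}\right).
\]
\end{thm}

In smooth domains the global H\"older estimate \cite[Theorem 1.3]{FV} then becomes an estimate for the gradient. In dimension three this holds in the whole class $\mathcal A$.

\begin{thm}\label{global} {\rm(global $C^{1,\gamma}$ estimates)}
Suppose that $\Ma\in\mathcal T$, or that $n=3$ and $\Ma\in\mathcal A$. Let $\Omega$ be a bounded $C^2$ domain, and let $u\in C(\overline\Omega)$ be a viscosity solution of \eqref{eq} in $\Omega$, with $f$ continuous and bounded. If $u=g$ on $\partial\Omega$, with $g\in C^{1,\beta}(\partial\Omega)$ and $\beta\in(0,1)$, then
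\[
\|u\|_{C^{1,\gamma}(\overline\Omega)}\le C\left(\|g\|_{C^{1,\beta}(\partial\Omega)}+\|f\|_{L^\infty(\Omega)}\right).
\]
Here $\gamma>0$ depends only on $\beta$ and on universal constants, and $C$ depends also on $\Omega$.
\end{thm}

We also prove that, in $\mathcal T$, an entire solution of the homogeneous equation with subquadratic growth on one side is affine (Theorem \ref{Liouville}).

\medskip

Let us compare these results with the literature. After \cite{FV}, explicit H\"older exponents in $\mathcal A$ were found by Ferrari and Galise \cite{FG}, and a game-theoretic approach to H\"older regularity was given by Blanc, Han, Parviainen and Ruosteenoja \cite{BHPR}. Vitolo \cite{V} proved a Lipschitz estimate for solutions in unbounded domains which vanish at infinity. The theorem of Caneti and Ferrari \cite{CF} gives the interior Lipschitz estimate, for bounded $f$, under the sharp condition $a_1+a_n>0$. It covers more operators than we do, and allows gradient terms. To our knowledge, however, even the $C^1$ regularity of the solutions of $\mathcal M(D^2u)=0$ was not known for any $n\ge3$. We do not settle whether solutions are $C^1$ for every operator of $\mathcal A$ when $n\ge4$.

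The difficulty is that, although a solution of \eqref{eq} belongs to a Pucci class, the difference of two solutions in general does not. So the Krylov--Safonov theory does not apply to difference quotients. We use instead the fact that every operator of $\mathcal T$ is the sum of a convex operator $H$ and a concave operator $G$. Uniformly elliptic equations with this structure are called of twisted type. Collins \cite{Co}, following Streets and Warren \cite{SW}, estimated the $C^{2,\alpha}$ norm of their smooth solutions in terms of the $C^{1,1}$ norm; see \cite{CY,CaCa} for other non-convex equations. We take from \cite{Co} the key observation that $H(D^2u)$ is a subsolution of the linearized equation. To prove Theorem \ref{C11} we carry it over to an approximating system with smooth solutions, and combine it with a Bernstein argument whose constants do not depend on the ellipticity.

Theorem \ref{schauder} does not follow from Theorem \ref{C11} by the usual perturbation argument, because the homogeneous equation has no $C^{2,\alpha}$ estimate. We prove it by a three-point maximum principle, in the tradition of Korevaar \cite{K}, Ishii and Lions \cite{IL}, and Alvarez, Lasry and Lions \cite{ALL}. The strict inequality that uniform ellipticity would provide is obtained here from the second variation in the parameter of the convex combination.

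\medskip

Section \ref{prelim} collects known facts and describes the class $\mathcal T$. Section \ref{aux} deals with the approximating system. Theorem \ref{C11} is proved in Section \ref{hessian}, Theorems \ref{C1a} and \ref{global} in Section \ref{gradient}, and Theorem \ref{schauder} in Section \ref{holder}. The last two sections contain the counterexamples and the Liouville theorem.

\section{General preliminaries}\label{prelim}

\subsection{Notation and known results}

Solutions are meant in the viscosity sense \cite{CC,CIL}, and $\|X\|=\max_i|\lambda_i(X)|$. Dividing the equation by $|{\bf a}|$, we assume up to the end of Section \ref{holder} that
\[
|{\bf a}|=1,\qquad\text{so that}\qquad \Ma(X+tI)=\Ma(X)+t .
\]
If $u$ solves \eqref{eq}, then $-u$ solves the dual equation, with weights $(a_n,\dots,a_1)$ and right-hand side $-f$. The classes $\mathcal A$ and $\mathcal T$ are invariant under duality, and the two alternatives in \eqref{monotone} are exchanged.

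We use the following facts from \cite{FV}. They hold for $\Ma\in\mathcal A$ and for continuous bounded $f$.

\begin{itemize}
\item[(a)] $\mathcal M^-\le\Ma\le\mathcal M^+$, where $\mathcal M^\pm$ are the Pucci operators with ellipticity constants $a^*/n$ and $|{\bf a}|$ \cite[Section 3.2]{FV}.
\item[(b)] In a bounded open set, an upper semicontinuous subsolution which lies below a lower semicontinuous supersolution on the boundary does so everywhere. In a ball, the Dirichlet problem with continuous boundary values has a unique solution \cite[Theorems 3.1 and 3.4]{FV}.
\item[(c)] Non-negative solutions satisfy the Harnack inequality. Bounded solutions satisfy an interior H\"older estimate in terms of $\|u\|_{L^\infty}+\|f\|_{L^n}$. The constants and the exponent are universal \cite[Theorems 1.2 and 5.3]{FV}.
\end{itemize}

\begin{rem}\label{smoothf}
It is enough to prove the estimates of Theorems \ref{schauder} and \ref{C11} for $f\in C^\infty(\overline B_1)$. Indeed, by dilation and mollification we find smooth $f_k\to f$ uniformly, whose $C^\alpha$ or $C^{1,1}$ norms do not exceed that of $f$. Let $u_k$ solve $\Ma(D^2u_k)=f_k$ with $u_k=u$ on $\partial B_1$. By (b), $|u_k-u|\le\frac12\|f_k-f\|_{L^\infty}(1-|x|^2)$, so the estimates pass to the limit. Regularity in the whole of $B_1$ follows by scaling and covering.
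\end{rem}

\subsection{The class $\mathcal T$}

Recall that $\mathcal P_k^+(X)$ and $\mathcal P_k^-(X)$ are the maximum and the minimum of the traces of $X$ on $k$-dimensional subspaces. Hence $\mathcal P^+_k$ is convex, $\mathcal P_k^-$ is concave, and both are degenerate elliptic.

\begin{lem}\label{split}
Every $\Ma\in\mathcal T$ can be written as $\Ma=H+G$, with
\[
H=\sum_{k=1}^{n-1}b_k\mathcal P_k^+,\qquad G=\sum_{k=1}^{n-1}c_k\mathcal P_k^-,
\]
where $b_k,c_k\ge0$, $\sum b_k=a_n$ and $\sum c_k=a_1$. Moreover,
\begin{equation}\label{coercive}
\max\{H(X),-G(X)\}\ge\frac{a^*}{n}\|X\|\qquad\text{for all }X\in\mathcal S^n.
\end{equation}
\end{lem}

\begin{proof}
Let $d_i=a_{i+1}-a_i$ and $\tau=(a_1+a_n-V({\bf a}))/(2n-2)\ge0$. Set $b_{n-i}=d_i^++\tau$ and $c_i=d_i^-+\tau$ for $1\le i\le n-1$. Since $2\sum d_i^\pm=V({\bf a})\pm(a_n-a_1)$, we have $\sum b_k=a_n$ and $\sum c_k=a_1$. In $H+G$ the coefficient of $\lambda_1$ is $\sum c_k=a_1$, and the coefficients of $\lambda_{i+1}$ and $\lambda_i$ differ by $b_{n-i}-c_i=d_i$. Thus $H+G=\Ma$.

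Let $\mu=\Tr X/n$ and $\omega=\lambda_n(X)-\lambda_1(X)$, so that $\|X\|\le|\mu|+\omega$. For $1\le k\le n-1$,
\[
n\big(\mathcal P_k^+(X)-k\mu\big)=\sum_{j\le n-k<i}\big(\lambda_i(X)-\lambda_j(X)\big)\ge\omega,
\]
and likewise $n(k\mu-\mathcal P_k^-(X))\ge\omega$. If $\mu\ge0$ we get $H(X)\ge a_n(\mu+\omega/n)$. If $\mu\le0$ we get $-G(X)\ge a_1(|\mu|+\omega/n)$. This proves \eqref{coercive}.
\end{proof}

Note that $H(X+tI)=H(X)+tH(I)$ with $a^*\le H(I)\le1$, and that the same holds for $G$. In particular $H$ and $G$ are $1$-Lipschitz for the norm $\|\cdot\|$.

\section{Auxiliary results}\label{aux}

We approximate \eqref{eq} by a system of one convex and one concave equation, to each of which the Evans--Krylov theorem applies. The use of weakly coupled systems to approximate a fully nonlinear equation goes back to Evans and Friedman \cite{EF}. Limits with fast switching, like the one below, are treated by the perturbed test function method of Evans \cite{E}; see also \cite{MT}.

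\subsection{An approximating system}

Let $\Ma=H+G\in\mathcal T$ as in Lemma \ref{split}. Put $c=a^*/(2n)$ and let $0<\eps\le c/(n+2)$. Let $\rho_\eps$ be a mollifier on $\mathcal S^n$ supported in $\{\|X\|\le\eps\}$, and define
\begin{align*}
F_1(X)&=(H*\rho_\eps)(X)-(H*\rho_\eps)(0)+\eps\Tr X,\\
F_2(X)&=(G*\rho_\eps)(X)-(G*\rho_\eps)(0)+\eps\Tr X.
\end{align*}
These smooth functions differ from $H$ and $G$ by at most $\eps(2+n\|X\|)$. Denoting by $F_i'(X)\in\mathcal S^n$ the gradient of $F_i$, we have
\begin{gather}
F_1\text{ is convex},\qquad F_2\text{ is concave},\qquad F_1(0)=F_2(0)=0,\label{P1}\\
F_i'(X)\ge\eps I,\qquad a^*\le\Tr F_i'(X)\le2,\qquad |F_i(X)|\le2\|X\|,\label{P2}\\
\max\{F_1(X),-F_2(X)\}\ge c\|X\|\qquad\text{if }\|X\|\ge1.\label{P3}
\end{gather}
In this section and the next, $i\in\{1,2\}$ and $j=3-i$. We consider the system
\begin{equation}\label{system}
F_i(D^2u_i)+\frac{u_j-u_i}{\eps}=\frac f2\quad\text{in }B_1,\qquad i=1,2.
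\end{equation}

\begin{lem}\label{approx}
Let $f\in C^\infty(\overline B_1)$, and let $u\in C(\overline B_1)$ solve \eqref{eq} in $B_1$. Then \eqref{system} has a solution $u_1^\eps,u_2^\eps\in C^\infty(B_1)\cap C(\overline B_1)$ with $u_i^\eps=u$ on $\partial B_1$. Moreover $u_i^\eps\to u$ uniformly in $\overline B_1$ as $\eps\to0$.
\end{lem}

\begin{proof}
(i) \emph{Existence.} For $v=(v_1,v_2)\in C(\overline B_1)^2$ and $\sigma\in[0,1]$, let $T(v,\sigma)=(u_1,u_2)$, where $u_i$ is the unique solution of the uniformly elliptic problem
\[
F_i(D^2u_i)=\sigma\Big(\frac f2+\frac{v_i-v_j}{\eps}\Big)\ \text{ in }B_1,\qquad u_i=\sigma u\ \text{ on }\partial B_1 .
\]
By the ABP estimate and the global modulus of continuity \cite[Theorem 3.2, Proposition 4.14]{CC}, $T$ maps bounded sets to precompact sets. It is continuous by stability and uniqueness, and $T(\cdot,0)=0$.

Let $(u_1,u_2)$ be a fixed point of $T(\cdot,\sigma)$ and let $N=(1+\|f\|_{L^\infty})/a^*$. We claim that, for every affine function $\ell$ with $\ell\ge\sigma u$ on $\partial B_1$,
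\begin{equation}\label{barrier}
\max(u_1,u_2)\le\ell+N(1-|x|^2)\quad\text{in }\overline B_1 .
\end{equation}
Otherwise the difference of the two sides has an interior maximum point. Choose $i$ with $u_i\ge u_j$ at that point. The equation for $u_i$ and \eqref{P2} give
\[
-2Na^*\ge F_i(-2NI)\ge-\tfrac12\|f\|_{L^\infty},
\]
which is false. The symmetric lower bound for $\min(u_1,u_2)$ is proved in the same way.

In particular the fixed points are bounded independently of $\sigma$ and $\eps$. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} gives a fixed point $(u_1^\eps,u_2^\eps)$ for $\sigma=1$. Its components are locally H\"older continuous \cite[Proposition 4.10]{CC}. Each of them therefore solves a convex or concave uniformly elliptic equation with H\"older right-hand side, and has locally H\"older continuous second derivatives \cite[Theorems 6.6 and 8.1]{CC}. Smoothness follows from the Schauder theory.

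\smallskip
(ii) \emph{Convergence.} Let $\overline u$ be the upper half-relaxed limit of $\max(u_1^\eps,u_2^\eps)$, and $\underline u$ the lower half-relaxed limit of $\min(u_1^\eps,u_2^\eps)$; see \cite[Section 6]{CIL}. Given $y\in\partial B_1$ and $\eta>0$, we may take $\ell(x)=u(y)+\eta+C_\eta(1-\langle x,y\rangle)$ in \eqref{barrier}, with $C_\eta$ large. Hence $\overline u\le u$ on $\partial B_1$.

Let $\phi\in C^2$ be such that $\overline u-\phi$ has a strict local maximum at $x_0\in B_1$, and let $X=D^2\phi(x_0)$. Suppose that $\Ma(X)<f(x_0)$. Then there is $t\in\mathbb R$ such that
\begin{equation}\label{choice-t}
H(X)<\tfrac12f(x_0)+t,\qquad G(X)<\tfrac12f(x_0)-t .
\end{equation}
The functions $w^\eps=\max(u_1^\eps-\eps t,u_2^\eps)$ also have upper half-relaxed limit $\overline u$. So, along a sequence $\eps\to0$, $w^\eps-\phi$ has local maximum points $x_\eps\to x_0$. If $u_1^\eps-\eps t\ge u_2^\eps$ at $x_\eps$, then $u_1^\eps-\phi$ has a local maximum there, and \eqref{system} gives $F_1(D^2\phi(x_\eps))\ge\frac12f(x_\eps)+t$. Otherwise $u_2^\eps-\phi$ has a local maximum there, and $F_2(D^2\phi(x_\eps))\ge\frac12f(x_\eps)-t$. For small $\eps$ both inequalities contradict \eqref{choice-t}.

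Thus $\overline u$ is a subsolution of \eqref{eq}, and $\overline u\le u$ by (b). Symmetrically $\underline u\ge u$. These two inequalities give the uniform convergence.
\end{proof}

\subsection{The linearized system}

Let $(u_1,u_2)$ be a smooth solution of \eqref{system}, and let $A_i=F_i'(D^2u_i)$. For a pair of functions $\varphi=(\varphi_1,\varphi_2)$ we set
\[
\mathcal L_i\varphi=\Tr(A_iD^2\varphi_i)+\frac{\varphi_j-\varphi_i}{\eps}.
\]
We shall use the quantities
\[
W_i=F_1(D^2u_i),\qquad Q_i=|Du_i|^2,\qquad E_i=\Tr\big(A_i(D^2u_i)^2\big).
\]
Note that the convex operator $F_1$ appears in both components of $W$. The first inequality below is the analogue, for the system, of the observation of Collins \cite{Co} mentioned in the introduction.

\begin{lem}\label{linear}
If $|f|$, $|Df|$ and $\|D^2f\|$ are at most $1$, then for $i=1,2$
\begin{gather}
\mathcal L_iW\ge-1,\qquad \mathcal L_iQ\ge2E_i-|Du_i|,\label{subsol}\\
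E_i\ge\tfrac12\big((W_1-1)^+\big)^2,\qquad E_i\ge\tfrac\eps4W_i^2.\label{gain}
\end{gather}
\end{lem}

\begin{proof}
Let $S_i=F_1'(D^2u_i)$. We first show that
\begin{equation}\label{commute}
\Tr(A_iD^2W_i)\ge\Tr\big(S_i\,D^2[F_i(D^2u_i)]\big).
\end{equation}
For $i=1$ the two sides coincide. For $i=2$, the convexity of $F_1$ and the concavity of $F_2$ give the matrix inequalities
\[
D^2W_2\ge\sum_{k,l}(S_2)_{kl}\,D^2\partial_{kl}u_2,\qquad D^2[F_2(D^2u_2)]\le\sum_{k,l}(A_2)_{kl}\,D^2\partial_{kl}u_2 .
\]
Take the trace of the first against $A_2\ge0$ and of the second against $S_2\ge0$. The resulting right-hand sides are equal, and \eqref{commute} follows.

By \eqref{system}, the right-hand side of \eqref{commute} equals
\[
\tfrac12\Tr(S_iD^2f)+\tfrac1\eps\Tr\big(S_i(D^2u_i-D^2u_j)\big).
\]
The first term is at least $-1$ by \eqref{P2}. The second is at least $(W_i-W_j)/\eps$, because $F_1$ is convex. Hence $\mathcal L_iW\ge-1$. Differentiating \eqref{system} once, we find
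\[
\mathcal L_iQ=2E_i+\langle Du_i,Df\rangle+\tfrac1\eps|Du_i-Du_j|^2,
\]
which completes the proof of \eqref{subsol}.

By the Cauchy--Schwarz inequality, $(\Tr(A_iD^2u_i))^2\le E_i\Tr A_i\le2E_i$. By \eqref{P1} and the sum of the two equations \eqref{system},
\[
\Tr(A_1D^2u_1)\ge W_1,\qquad \Tr(A_2D^2u_2)\le F_2(D^2u_2)=f-W_1 .
\]
This gives the first inequality in \eqref{gain}. The second holds because $E_i\ge\eps\|D^2u_i\|^2$ and $|W_i|\le2\|D^2u_i\|$.
\end{proof}

\section{The $C^{1,1}$ estimate in the class $\mathcal T$}\label{hessian}

We now apply Bernstein's method to the system. The first inequality in \eqref{gain} is uniform in $\eps$, but it only sees $W_1$. Where $W_2$ is much larger than $W_1$, we balance the ellipticity, of order $\eps$, against the coupling, of order $1/\eps$.

\begin{prop}\label{bernstein}
Let $(u_1,u_2)$ be a smooth solution of \eqref{system}, where $F_1,F_2$ satisfy \eqref{P1}--\eqref{P3}. Suppose that $|u_i|$, $|f|$, $|Df|$ and $\|D^2f\|$ are at most $1$ in $B_1$. Then $\|D^2u_i\|\le C$ in $B_{1/2}$, where $C$ is universal and in particular independent of $\eps$.
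\end{prop}

\begin{proof}
Let $d(x)=\frac34-|x|$, and let $(x_0,i_0)$ maximize $d(x)^4\|D^2u_i(x)\|$ over $\overline B_{3/4}\times\{1,2\}$. Set
\[
M=\|D^2u_{i_0}(x_0)\|,\qquad r=d(x_0)/4 .
\]
It is enough to bound $r^4M$. We may assume $r^4M\ge8/c$, so that $cM\ge8$ and $M^{-1/2}\le r$. In $B_{2r}(x_0)$ we have $d\ge d(x_0)/2$, hence $\|D^2u_i\|\le16M$. Taylor's formula with increments of length $M^{-1/2}$ then gives
\[
|Du_i|\le9\sqrt M\quad\text{in }\overline B_r(x_0),\qquad i=1,2.
\]

The hypotheses are preserved if we replace $u_1,u_2,f,F_1(X),F_2(X)$ by $-u_2$, $-u_1$, $-f$, $-F_2(-X)$, $-F_1(-X)$. This exchanges the two terms of the maximum in \eqref{P3}. So we may assume $W_{i_0}(x_0)\ge cM$.

Let $\kappa=c/324$, so that $0\le\kappa Q_i\le cM/4$ in $\overline B_r(x_0)$, and define
\[
\Phi_i=W_i+\kappa Q_i-\frac{32M}{r^2}|x-x_0|^2 .
\]
Since $W_i\le32M$, we have $\Phi_i\le cM/4$ on $\partial B_r(x_0)$, whereas $\Phi_{i_0}(x_0)\ge cM$. Hence the maximum of $\Phi$ over $\overline B_r(x_0)\times\{1,2\}$ is at least $cM$, and it is attained at some $(\bar x,i)$ with $\bar x$ interior. At $\bar x$, by \eqref{subsol},
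\begin{align*}
0\ge\Tr(A_iD^2\Phi_i)&=\mathcal L_i\Phi+\frac{\Phi_i-\Phi_j}{\eps}\\
&\ge-1+2\kappa E_i-9\kappa\sqrt M-\frac{128M}{r^2}+\frac{\Phi_i-\Phi_j}{\eps}.
\end{align*}
Since $E_i\ge0$ and $\Phi_i\ge\Phi_j$ at $\bar x$, it follows that
\begin{equation}\label{atmax}
E_i+\frac{\Phi_i-\Phi_j}{\eps}\le\frac{CM}{r^2}\quad\text{at }\bar x .
\end{equation}

Suppose first that $\Phi_1(\bar x)\ge cM/2$. Then $W_1(\bar x)-1\ge cM/8$. By \eqref{atmax} and the first inequality in \eqref{gain} we get $M^2\le CM/r^2$, and so $r^4M\le C$.

Suppose now that $\Phi_1(\bar x)<cM/2$. Then $i=2$, and at $\bar x$ we have $\Phi_2-\Phi_1\ge cM/2$ and $W_2\ge3cM/4$. By \eqref{atmax} and the second inequality in \eqref{gain},
\[
2M^{3/2}\le\eps M^2+\frac M\eps\le\frac{CM}{r^2}.
\]
Again $r^4M\le C$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C11}.}
By Remark \ref{smoothf} and homogeneity, we may assume that $f$ is smooth and $\|u\|_{L^\infty}+\|f\|_{C^{1,1}}\le\frac12$. For small $\eps$ the functions $u_i^\eps$ of Lemma \ref{approx} are bounded by $1$. By Proposition \ref{bernstein} their Hessians are bounded in $B_{1/2}$ by a universal constant, and hence so are their gradients. Since $u_i^\eps\to u$ uniformly, the estimate follows. \qed

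\section{Interior and global $C^{1,\alpha}$ estimates}\label{gradient}

We follow the perturbation method of Caffarelli \cite{Caf}. The approximation step needs some care, because the ABP estimate is not available for the difference of two solutions.

\begin{lem}\label{close}
There is a universal $C_0$ with the following property. For every $\eta>0$ there is $\delta>0$, depending only on $\eta$ and on universal constants, such that if
\[
V({\bf a})\le a_1+a_n+\delta,\qquad \|f\|_{L^n(B_1)}\le\delta,
\]
and $u$ solves \eqref{eq} in $B_1$ with $|u|\le1$, then $|u-h|\le\eta$ in $B_{1/2}$ for some function $h$ with $\|h\|_{C^{1,1}(\overline B_{1/2})}\le C_0$.
\end{lem}

\begin{proof}
Consider sequences ${\bf a}^k,f_k,u_k$ satisfying the hypotheses with $\delta=1/k$ and with a common lower bound for the extreme weights. By (c), along a subsequence $u_k\to h$ locally uniformly in $B_1$, and ${\bf a}^k\to{\bf a}$ with $\Ma\in\mathcal T$. It suffices to show that $\Ma(D^2h)=0$. Indeed, Theorem \ref{C11} then bounds the norm of $h$ by a universal $C_0$, and the lemma follows by contradiction.

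Suppose that $h$ is not a subsolution. Then there are a ball $B=B_r(x_0)\Subset B_1$ and a quadratic polynomial $\phi$ such that
\[
h(x_0)>\phi(x_0),\qquad h<\phi\ \text{ on }\partial B,\qquad \Ma(D^2\phi)=-2\sigma<0 .
\]
By (a), $w_k=u_k-\phi$ satisfies $\mathcal M^+(D^2w_k)\ge-|f_k|-\|D^2\phi\|$. For large $k$ we have $w_k\le0$ on $\partial B$, and the ABP estimate \cite[Theorem 3.2]{CC} gives
\[
w_k(x_0)\le Cr\,\big\||f_k|+\|D^2\phi\|\big\|_{L^n(\Gamma_k)},
\]
where $\Gamma_k\subset B$ is the upper contact set of $w_k$. At each point of $\Gamma_k$, $u_k$ is touched from above by $\phi$ plus an affine function. So $f_k\le\mathcal M_{{\bf a}^k}(D^2\phi)\le-\sigma$ on $\Gamma_k$ for large $k$, and therefore
\[
w_k(x_0)\le Cr\big(1+\|D^2\phi\|/\sigma\big)\|f_k\|_{L^n(B_1)}\to0 .
\]
This contradicts $h(x_0)>\phi(x_0)$. By duality $h$ is also a supersolution.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C1a}.}
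Choose $\rho\in(0,\frac12)$ with $C_0\rho^2\le\frac12\rho^{1+\alpha}$, and let $\delta$ correspond to $\eta=\frac12\rho^{1+\alpha}$ in Lemma \ref{close}. By homogeneity we may assume that $|u|\le1$ and $\|f\|_{L^p(B_1)}\le\delta/(1+|B_1|)$. This bound implies $\|f\|_{L^n(B_1)}\le\delta$.

We construct affine functions $\ell_k$, starting from $\ell_0=0$, with $|u-\ell_k|\le\rho^{k(1+\alpha)}$ in $B_{\rho^k}$. Given $\ell_k$, the function $v(x)=\rho^{-k(1+\alpha)}(u-\ell_k)(\rho^kx)$ is bounded by $1$ in $B_1$. It solves \eqref{eq} with right-hand side $f_k(x)=\rho^{k(1-\alpha)}f(\rho^kx)$, and
\[
\|f_k\|_{L^p(B_1)}\le\rho^{k(1-\alpha-n/p)}\|f\|_{L^p(B_1)}\le\|f\|_{L^p(B_1)} .
\]
Let $h$ be given by Lemma \ref{close} for $v$, and let $\ell$ be its first order Taylor polynomial at $0$. Then $|v-\ell|\le\eta+C_0\rho^2\le\rho^{1+\alpha}$ in $B_\rho$. So we can take $\ell_{k+1}(x)=\ell_k(x)+\rho^{k(1+\alpha)}\ell(\rho^{-k}x)$.

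Since $|\ell(0)|,|D\ell|\le C_0$ at each step, the $\ell_k$ converge to an affine function $\ell_\infty$ with $|D\ell_\infty|\le C$ and $|u(x)-\ell_\infty(x)|\le C|x|^{1+\alpha}$. The same argument applies in $B_{1/2}(y)$ for every $y\in\overline B_{1/2}$, and the estimate follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{global}.}
If $n=3$ and $\Ma\in\mathcal A\setminus\mathcal T$, then $a_2>a_1+a_3$. In that case $\Ma$ is uniformly elliptic with universal constants, and it has an interior $C^{1,\gamma}$ estimate with a universal exponent \cite[Corollary 5.7, Theorem 8.3]{CC}. If $\Ma\in\mathcal T$, such an estimate is given by Theorem \ref{C1a}.

Let $K=\|g\|_{C^{1,\beta}(\partial\Omega)}+\|f\|_{L^\infty(\Omega)}$. By (b), $|u|\le CK$. By (a), $\mathcal M^+(D^2u)\ge-K$ and $\mathcal M^-(D^2u)\le K$. For such functions in a $C^2$ domain, with $C^{1,\beta}$ boundary values, Silvestre and Sirakov \cite[Theorem 1.1]{SS} provide $\gamma>0$ and a vector field $\Gamma$ on $\partial\Omega$ such that $\|\Gamma\|_{C^\gamma(\partial\Omega)}\le CK$ and
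\[
|u(x)-u(y)-\langle\Gamma(y),x-y\rangle|\le CK|x-y|^{1+\gamma},\qquad x\in\Omega,\ y\in\partial\Omega .
\]
We decrease $\gamma$, if necessary, so that the interior estimate holds with this exponent.

For $x\in\Omega$ let $\hat x$ be a nearest boundary point, and let $d_x=|x-\hat x|$. The interior estimate, scaled to $B_{d_x}(x)$ and applied to $u-u(\hat x)-\langle\Gamma(\hat x),\cdot-\hat x\rangle$, gives
\[
|Du(x)-\Gamma(\hat x)|\le CKd_x^\gamma,\qquad [Du]_{\gamma,B_{d_x/2}(x)}\le CK .
\]
In particular $|Du|\le CK$. Let $x,y\in\Omega$ with $d_y\le d_x$. If $|x-y|<d_x/2$, the second bound gives $|Du(x)-Du(y)|\le CK|x-y|^\gamma$. Otherwise $d_x$, $d_y$ and $|\hat x-\hat y|$ are at most $5|x-y|$, and the same inequality follows from the first bound and the H\"older continuity of $\Gamma$. \qed

\section{The $C^{1,1}$ estimate with H\"older data}\label{holder}

We prove that $u$ is semiconcave by comparing $\theta u(x)+(1-\theta)u(y)$ with the value of $u$ at $\theta x+(1-\theta)y$. The structure of the operator enters through the following lemma.

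\begin{lem}\label{matrix}
Suppose $a_1\ge\dots\ge a_{n-1}\ge0$ and $a_n\ge0$. Let $\theta\in(0,1)$, $s=\theta(1-\theta)$ and $k\in\mathbb R$. Let $X,Y,Z\in\mathcal S^n$ satisfy
\begin{equation}\label{three}
\theta\langle X\xi,\xi\rangle+(1-\theta)\langle Y\zeta,\zeta\rangle-\langle Z\chi,\chi\rangle\le sk|\xi-\zeta|^2
\end{equation}
for all $\xi,\zeta\in\mathbb R^n$, where $\chi=\theta\xi+(1-\theta)\zeta$. Then
\[
\Ma(Z)-\theta\Ma(X)-(1-\theta)\Ma(Y)\ge2a_ns\big(\lambda_n(Z)-k\big).
\]
\end{lem}

\begin{proof}
The operator $G=\Ma-a_n\lambda_n$ is a non-negative combination of $\mathcal P_1^-,\dots,\mathcal P_{n-1}^-$, so it is concave and degenerate elliptic. Taking $\xi=\zeta$ in \eqref{three} we get $\theta X+(1-\theta)Y\le Z$, and thus
\[
G(Z)-\theta G(X)-(1-\theta)G(Y)\ge0 .
\]
Taking $\zeta=0$, and then $\xi=0$, we get
\[
X\le\theta Z+(1-\theta)kI,\qquad Y\le(1-\theta)Z+\theta kI .
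\]
With $m=\lambda_n(Z)-k$, this yields $\lambda_n(X)\le k+\theta m$ and $\lambda_n(Y)\le k+(1-\theta)m$. Hence
\[
\lambda_n(Z)-\theta\lambda_n(X)-(1-\theta)\lambda_n(Y)\ge\big(1-\theta^2-(1-\theta)^2\big)m=2sm .
\]
We multiply by $a_n$ and add the inequality for $G$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{schauder}.}
By duality we may assume $a_1\ge\dots\ge a_{n-1}$. We may also assume that $\alpha\le\frac12$, that $\|u\|_{L^\infty}+\|f\|_{C^\alpha}\le1$ and, by Remark \ref{smoothf}, that $f$ is smooth. Since $\Ma\in\mathcal T$, Theorem \ref{C11} shows that $u\in C^{1,1}_{\rm loc}(B_1)$; we use this only qualitatively. By Theorem \ref{C1a}, $|Du|\le L$ in $B_{3/4}$ with $L$ universal.

\smallskip
(i) \emph{The auxiliary function.} Fix $z_0\in B_{1/2}$. For $x,y\in\overline B_{1/4}(z_0)$ and $\theta\in[0,1]$ we write
\[
z=\theta x+(1-\theta)y,\qquad s=\theta(1-\theta),\qquad r=|x-y| .
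\]
Let $\beta=\alpha/6$, $\Lambda=(2+12\sqrt{2L})/(a_n\beta)$ and $K\ge4\Lambda$. Define
\begin{align*}
\Phi(x,y,\theta)={}&\theta u(x)+(1-\theta)u(y)-u(z)-|z-z_0|^4\\
&-\frac K2sr^2+\Lambda s^{1+\beta}r^{2+\alpha}.
\end{align*}
We claim that $\Phi\le0$, provided that $K$ also exceeds a universal constant.

Suppose that $\Phi$ has a positive maximum at $(x,y,\theta)$. We have $\theta u(x)+(1-\theta)u(y)-u(z)\le2Lsr$ and $\Lambda s^{1+\beta}r^{2+\alpha}\le\frac K4sr^2$. Therefore
\begin{equation}\label{local}
\frac K4sr^2+|z-z_0|^4<2Lsr .
\end{equation}
It follows that $s>0$, $0<r<8L/K$ and $|z-z_0|^4<4L^2/K$. For $K$ large we get $r+|z-z_0|<\frac14$. So the maximum point is interior, and $\Phi$ is of class $C^{1,1}$ near it.

\smallskip
(ii) \emph{The second order conditions.} Outside a null set $\mathcal N$ the gradient $Du$ is differentiable and \eqref{eq} holds pointwise. The triples for which one of the points $x,y,z$ lies in $\mathcal N$ form a null set. We apply Jensen's lemma \cite[Lemma A.3]{CIL} to $\Phi$ minus the fourth power of the distance to the maximum point. It gives triples outside this null set, converging to $(x,y,\theta)$, at which $D^2\Phi\le o(1)I$.

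Since $D^2u$ is locally bounded, we may pass to a subsequence along which the Hessians of $u$ at the first two points converge to matrices $X$ and $Y$, and the Hessians of $u+|\cdot-z_0|^4$ at the intermediate point converge to a matrix $Z$. By \eqref{local},
\begin{equation}\label{XYZ}
\begin{gathered}
\Ma(X)=f(x),\qquad\Ma(Y)=f(y),\\
\Ma(Z)\le f(z)+12|z-z_0|^2\le f(z)+12\sqrt{2Lsr}.
\end{gathered}
\end{equation}

The Hessian of $|h|^{2+\alpha}$ is at least $(2+\alpha)|h|^\alpha I$. So the second variation of $\Phi$ in $(x,y)$, with $\theta$ fixed, gives \eqref{three} with
\[
k=K-(2+\alpha)\Lambda s^\beta r^\alpha .
\]
The second variation in $\theta$, with $x$ and $y$ fixed, gives
\[
\langle Z(x-y),x-y\rangle\ge Kr^2+\Lambda r^{2+\alpha}\frac{d^2}{d\theta^2}s^{1+\beta}.
\]
Since $(s')^2=1-4s$ and $s''=-2$,
\[
\frac{d^2}{d\theta^2}s^{1+\beta}=\beta(1+\beta)s^{\beta-1}(1-4s)-2(1+\beta)s^\beta .
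\]
Recalling that $\alpha-2\beta=4\beta$ and $4s\le1$, we obtain
\begin{equation}\label{gap}
\lambda_n(Z)-k\ge\Lambda r^\alpha s^{\beta-1}\big[\beta(1+\beta)(1-4s)+(\alpha-2\beta)s\big]\ge\beta\Lambda r^\alpha s^{\beta-1}.
\end{equation}

\smallskip
(iii) \emph{The contradiction.} By the H\"older continuity of $f$,
\[
f(z)-\theta f(x)-(1-\theta)f(y)\le\big(\theta(1-\theta)^\alpha+(1-\theta)\theta^\alpha\big)r^\alpha\le2(sr)^\alpha .
\]
Combining this with Lemma \ref{matrix}, \eqref{XYZ} and \eqref{gap}, we find
\[
2a_n\beta\Lambda\,s^\beta r^\alpha\le2(sr)^\alpha+12\sqrt{2L}\,(sr)^{1/2}\le\big(2+12\sqrt{2L}\big)s^\beta r^\alpha .
\]
This contradicts the choice of $\Lambda$, and proves the claim.

\smallskip
(iv) \emph{Conclusion.} Taking $\theta=\frac12$, $x=z_0+h$ and $y=z_0-h$ in the inequality $\Phi\le0$, we get
\[
u(z_0+h)+u(z_0-h)-2u(z_0)\le K|h|^2,\qquad z_0\in B_{1/2},\ |h|\le\tfrac14 .
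\]
So $D^2u\le KI$ almost everywhere in $B_{1/2}$. The equation then gives $a_1\lambda_1(D^2u)\ge-1-K$ almost everywhere in $B_{1/2}$, and the estimate follows. \qed

\section{Counterexamples}\label{examples}

In this section the weights are not normalized.

\begin{rem}
(i) Let $\Ma\in\mathcal A$ with $a_j=0$ for some $j$. Put $\mu_i=3i-t$, with $t$ chosen so that $\sum a_i\mu_i=0$. As in \cite[Remark 5.7]{FV}, the function
\[
u(x)=\frac12\sum_{i=1}^n\mu_ix_i^2+\omega(x_j)
\]
solves $\Ma(D^2u)=0$ whenever $\omega\in C^2$ and $|\omega''|\le2$. By stability under uniform limits we may take $\omega(x_j)=x_j|x_j|$. Thus solutions need not be $C^2$.

(ii) If $a_n=0$, every smooth convex function of $x_1$ solves $\Ma(D^2u)=0$, and hence so does $|x_1|$. If $a_1=0$, the same holds for $-|x_1|$. Thus $a^*>0$ is necessary for $C^1$ regularity.

(iii) Let $1-n/p<\gamma<1$. The functions $(|x|^2+t^2)^{(1+\gamma)/2}$ have Hessians bounded in $L^p(B_1)$ as $t\to0$, and converge to $|x|^{1+\gamma}$. Thus the exponent $1-n/p$ in Theorem \ref{C1a} cannot be increased.
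\end{rem}

The next example is built on Cartan's isoparametric cubic. Nadirashvili, Tkachev and Vl\u adu\c t \cite{NTV,NV} used this cubic to construct singular solutions of uniformly elliptic equations. Here their function serves as a barrier for an explicit operator of $\mathcal A$.

\begin{prop}\label{cartan}
Let $n=5$ and $\alpha\in(0,1)$. If $\eps>0$ is small enough, the equation
\begin{equation}\label{five}
\eps\lambda_1(D^2u)+\lambda_3(D^2u)+\eps\lambda_5(D^2u)=0
\end{equation}
has a solution in $B_1$ which is not $C^{1,\alpha}$ in any neighbourhood of the origin.
\end{prop}

\begin{proof}
Identify $\mathbb R^5$ with the traceless symmetric $3\times3$ matrices, with $|x|^2=\Tr(x^2)$. The group $SO(3)$ acts isometrically by conjugation. Every $x$ is conjugate to a diagonal matrix with entries $\sqrt{2/3}\,|x|\cos(\vartheta+2k\pi/3)$, $k=0,1,2$, where $\vartheta\in[0,\pi/3]$. Cartan's cubic is
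\[
P(x)=\sqrt6\,\Tr(x^3)=|x|^3g(\vartheta),\qquad g(\vartheta)=\cos3\vartheta .
\]
Fix $\gamma\in(1,1+\alpha)$ and let $w=|x|^{\gamma-3}P=|x|^\gamma g(\vartheta)$. This function is odd, invariant, and smooth away from the origin.

Let $x$ be diagonal, with $|x|=1$ and $0<\vartheta<\pi/6$. By invariance, $D^2w(x)$ preserves the plane of diagonal matrices, and the three off-diagonal coordinate directions are eigenvectors, with eigenvalues
\[
\nu_k=\gamma g+g'\cot(\vartheta+k\pi/3),\qquad k=0,1,2 .
\]
Since $g'<0$ and $\cot(\vartheta+2\pi/3)<0$, we have $\nu_2\ge\gamma g$. With $t=\pi/6-\vartheta$, the inequality $3\tan t\le\tan3t$ gives
\[
\nu_1=\gamma\sin3t-3\cos3t\,\tan t\ge(\gamma-1)g .
\]
The radial second derivative is $\gamma(\gamma-1)g$. So the quadratic form of $D^2w(x)$ is at least $(\gamma-1)g$ on the unit vectors of a three-dimensional subspace, and $\lambda_3(D^2w(x))\ge(\gamma-1)g$. By continuity this also holds for $\vartheta=0$.

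If $P(x)=0$, then $-x$ is conjugate to $x$. As $w$ is odd, the spectrum of $D^2w(x)$ is then symmetric about $0$. So on the unit sphere $(\lambda_1+\lambda_5)(D^2w)$ is a Lipschitz function of $\vartheta$ which vanishes at $\pi/6$, and its modulus is at most $Cg$ on $[0,\pi/6]$. By homogeneity, $w$ is a classical subsolution of \eqref{five} in $\{P>0\}$ whenever $\eps\le(\gamma-1)/C$.

Let $u$ solve \eqref{five} in $B_1$ with $u=w$ on $\partial B_1$. The equation is self-dual and rotation invariant, so by uniqueness $u$ is odd and invariant. Hence $u=0$ on $\{P=0\}$, and by comparison $u\ge w$ in $B_1\cap\{P>0\}$. The cone $\{P=0\}$ spans $\mathbb R^5$. If $u$ were $C^{1,\alpha}$ near $0$, we would therefore have $Du(0)=0$ and $u=O(|x|^{1+\alpha})$. But $u\ge|x|^\gamma$ on the rays where $\vartheta=0$, a contradiction.
\end{proof}

\section{A Liouville theorem}\label{liouville}

In $\mathcal A$, entire solutions of the homogeneous equation which are bounded on one side are constant \cite[Section 7]{FV}. In $\mathcal T$ the Hessian estimate gives rigidity for any growth below the quadratic one. Quadratic solutions show that this threshold is sharp.

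\begin{thm}\label{Liouville} {\rm(Liouville theorem)}
Let $\Ma\in\mathcal T$, and let $u$ be a viscosity solution of $\Ma(D^2u)=0$ in $\mathbb R^n$. If $u^-(x)=o(|x|^2)$ or $u^+(x)=o(|x|^2)$ as $|x|\to\infty$, then $u$ is affine.
\end{thm}

\begin{proof}
By duality we may assume $u^-=o(|x|^2)$. The Harnack inequality, applied in $B_{2R}$ to $u+\sup_{B_{2R}}u^-$, gives $\sup_{B_R}|u|=o(R^2)$. By Theorem \ref{C11} and scaling,
\[
\|D^2u\|_{L^\infty(B_{R/2})}\le CR^{-2}\sup_{B_R}|u|\to0\qquad\text{as }R\to\infty.\qedhere
\]
\end{proof}

\end{document}
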